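\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amsthm,amssymb,mathrsfs}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{quoted}[lemma]{Theorem}
\title{A short proof of the local Langlands correspondence for Asai L-functions and $\epsilon$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Local factors and the local Langlands correspondence}

Let $F$ be a local field of characteristic zero, with a nontrivial additive character $\psi$. A Frobenius semisimple representation $\rho$ of the Weil--Deligne group $W_F'$ has Artin factors $L(s,\rho)$ and $\epsilon(s,\rho,\psi)$ \cite{Ta}, from which one forms
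\[ \gamma(s,\rho,\psi)=\epsilon(s,\rho,\psi)\,L(1-s,\rho^\vee)/L(s,\rho). \]
The Langlands--Shahidi method \cite{Sh3} gives analytic factors $L(s,\pi,r)$, $\epsilon(s,\pi,r,\psi)$ and $\gamma(s,\pi,r,\psi)$, related in the same way. Here $\pi$ is a representation of a reductive group, and $r$ is one of certain representations of its L-group. The analytic factors are expected to be the Artin factors of $r$ composed with the Langlands parameter of $\pi$.

For general linear groups, the parameter is supplied by the local Langlands correspondence \cite{HaTa,He1}. This correspondence respects twists and duals, takes central characters to determinants, and takes Rankin--Selberg factors to the Artin factors of tensor products. The Rankin--Selberg factors agree with those of the Langlands--Shahidi method \cite{Sh1}.

\subsection{The Asai factors}

Let $E/F$ be a quadratic extension with nontrivial automorphism $\sigma$, and let $V=\mathbb C^n$. The L-group of $\Res_{E/F}\GL_n$ is $(\GL(V)\times\GL(V))\rtimes\langle\sigma\rangle$, where $\sigma$ exchanges the factors. In the Asai representation $\mathscr R$ on $V\otimes V$, a pair $(g,h)$ acts as $g\otimes h$, and $\sigma$ acts as the flip. Fix $z\in W_F-W_E$. A representation $\rho$ of $W_E'$ on $V$ determines a parameter $\underline\rho$ on $W_F'$ by
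\[ \underline\rho(a)=\begin{cases}(\rho(a),\rho(zaz^{-1}))& a\in W_E',\\ (\rho(az^{-1}),\rho(za))\,\sigma & a\notin W_E'.\end{cases} \]
We give a short proof of the following theorem of Shankman \cite{Shan}.

\begin{theorem}\label{main}
Let $\pi$ be any irreducible admissible representation of $\GL_n(E)$, with Langlands parameter $\rho$. Then
\[ L(s,\pi,\mathscr R)=L(s,\mathscr R\circ\underline\rho),\qquad
\epsilon(s,\pi,\mathscr R,\psi)=\epsilon(s,\mathscr R\circ\underline\rho,\psi). \]
\end{theorem}

Over an archimedean field the left sides are defined to be the right sides, a definition justified by \cite{Sh2}. From now on $F$ is $p$-adic.

Henniart \cite{He2} proved the first equality, and the second up to a root of unity. Shankman removed the root of unity by the method that Cogdell, Shahidi and Tsai \cite{CoShTs} developed for exterior and symmetric squares. Henniart later returned to their theorem in \cite{He3}. We have not been able to consult the body of that paper, so the comparison that follows is with \cite{CoShTs} and \cite{Shan}.

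The main work in those two papers is the stability of the analytic gamma factor of a supercuspidal representation under highly ramified twists. It is deduced from Shahidi's formula for the local coefficient as an integral over an orbit space \cite{Sh4}, together with a long asymptotic analysis of partial Bessel functions. The same technique is used in the recent paper \cite{DeSh}. Stability is then combined with an induction on $n$ and several global arguments.

We prove stability directly, with no orbit space and no Bessel functions. The inverse of the local coefficient is an integral of a Whittaker function over a lattice of Hermitian matrices. Given two representations with the same central character, we choose their Whittaker functions so that the difference is supported where some proper corner minor is nonzero. Rescaling the Schur complement of that corner shows that the twisted integral of the difference is zero. The required uniformity comes from the compactness of the flag variety, so the argument applies to all generic representations. We can therefore compare directly with a principal series. This removes the induction on $n$ and leaves one global argument. Its only automorphy input is a theorem of Harris which already enters the proof of the local Langlands correspondence.

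Several ideas below are borrowed. The passage from stable equality to equality, through Harris's theorem and Brauer's theorem, follows \cite{He1,CoShTs,Shan} and goes back to \cite{De}. Proposition \ref{formula} is a form of the computation with which \cite{Sh4} begins. Lemma \ref{average} is a variant of the cell-by-cell arguments for Howe vectors \cite{Ba,LaMa,Zh}; for $n=2$, Howe vectors give the stability of the Rankin--Selberg Asai factor \cite{JoKr}. The rescaling in Lemma \ref{vanish} plays the role of the integration over the center of a Levi subgroup at the end of \cite{CoShTs}.

\section{Equality of the gamma factors}

We will deduce Theorem \ref{main} from the following statement. Its proof occupies this section, except for analytic stability, which is proved in Section 3.

\begin{theorem}\label{gamma}
For an irreducible generic representation $\pi$ of $\GL_n(E)$ with parameter $\rho$,
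\[ \gamma(s,\pi,\mathscr R,\psi)=\gamma(s,\mathscr R\circ\underline\rho,\psi). \]
\end{theorem}

We identify characters of $W_E$ and of $E^\ast$, and write $\rho\eta$ and $\pi\eta$ for twists by a character $\eta$. For a finite extension $L/F$, put $\psi_L=\psi\circ\Tr_{L/F}$.

\subsection{Tensor induction}

Write $\As\rho=\mathscr R\circ\underline\rho$; this is the tensor induction of $\rho$. Let $\rho^\sigma$ be the conjugate of $\rho$ by $z$. Then
\begin{align}
\As\Big(\bigoplus_i\rho_i\Big)&\cong\bigoplus_i\As\rho_i\ \oplus\ \bigoplus_{i<j}\Ind_{E/F}(\rho_i\otimes\rho_j^\sigma),\label{sum}\\
\As(\rho\eta)&\cong(\As\rho)\otimes\eta|_{F^\ast}.\label{twist}
\end{align}
The first formula holds because $z$ exchanges $V_i\otimes V_j$ and $V_j\otimes V_i$, where $V_i$ is the space of $\rho_i$. The second holds because $\As\eta$ is the composite of $\eta$ with the transfer, which corresponds to the inclusion $F^\ast\subset E^\ast$. Also, since $\det(g\otimes h)=(\det g\det h)^n$, the character $\det\As\rho$ depends only on $n$ and $\det\rho$.

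\subsection{Multiplicativity}

We use three standard local properties of the Langlands--Shahidi factors; see \cite[Theorem 3.5]{Sh3}, \cite[Chapter 8]{Sh5}, and, for $\mathscr R$, \cite{Go,He2}.

\begin{enumerate}
\item[(A)] If $n=1$, then $\gamma(s,\eta,\mathscr R,\psi)$ is Tate's factor $\gamma(s,\eta|_{F^\ast},\psi)$.
\item[(B)] If $\pi$ is generic, with supercuspidal support $\pi_1,\dots,\pi_r$ on the groups $\GL_{n_i}(E)$, then
\[ \gamma(s,\pi,\mathscr R,\psi)=\prod_i\gamma(s,\pi_i,\mathscr R,\psi)\prod_{i<j}\lambda(E/F,\psi)^{n_in_j}\gamma(s,\pi_i\times\pi_j^\sigma,\psi_E). \]
\item[(C)] Replacing $\psi(x)$ by $\psi(ax)$ multiplies $\gamma(s,\pi,\mathscr R,\psi)$ by a continuous character of $a\in F^\ast$. Artin factors have the same property.
\end{enumerate}
Here $\lambda(E/F,\psi)$ is the Langlands constant, for which
\[ \gamma(s,\Ind_{E/F}\tau,\psi)=\lambda(E/F,\psi)^{\dim\tau}\gamma(s,\tau,\psi_E). \]

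For a semisimple representation $\tau$ of $W_E$, let $\pi(\tau)$ be the unique irreducible generic representation whose supercuspidal support corresponds to the irreducible summands of $\tau$. Put
\[ \Delta(\tau)=\Delta(\tau,\psi)=\frac{\gamma(s,\pi(\tau),\mathscr R,\psi)}{\gamma(s,\As\tau,\psi)}. \]
An Artin gamma factor does not depend on the monodromy operator. Thus Theorem \ref{gamma} says that $\Delta(\tau)=1$ for all $\tau$.

\begin{lemma}\label{additive}
We have $\Delta(\tau\oplus\tau')=\Delta(\tau)\Delta(\tau')$. If $\tau$ is a sum of characters, then $\Delta(\tau)=1$.
\end{lemma}

\begin{proof}
Compare (B) with \eqref{sum}. The terms indexed by $i<j$ agree, since the correspondence preserves factors of pairs. So $\Delta(\tau)$ is the product of the values of $\Delta$ on the irreducible summands of $\tau$. Its value on a character is $1$ by (A) and \eqref{twist}.
\end{proof}

\subsection{The global functional equations}

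Let $K/k$ be a quadratic extension of number fields, and $\Psi$ a nontrivial character of $\mathbb A_k/k$. Let $\Sigma$ be a complex representation of $W_K$ with semisimple local components. We call $\Sigma$ \emph{automorphic} if there is a cuspidal representation $\Pi$ of $\GL_n(\mathbb A_K)$ such that $\Pi_w=\pi(\Sigma_w)$ for finite $w$, and $\Pi_w$ has parameter $\Sigma_w$ for infinite $w$. Twisting by a Hecke character preserves this property.

\begin{lemma}\label{product}
If $\Sigma$ is automorphic, then $\prod_v\Delta(\Sigma_w,\Psi_v)=1$. The product is over the finite places $v$ of $k$ which have a single place $w$ of $K$ above them.
\end{lemma}

\begin{proof}
Almost all terms are $1$ by Lemma \ref{additive}. For a large finite set $S$ of places, \cite[Theorem 3.5]{Sh3} gives
\[ L^S(s,\Pi,\mathscr R)=\prod_{v\in S}\gamma(s,\Pi_v,\mathscr R,\Psi_v)\cdot L^S(1-s,\Pi^\vee,\mathscr R). \]
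($\Pi$ need not be unitary, since a twist by a power of the norm only shifts $s$.) The formulas of Section 1.2 also define a representation $\As\Sigma$ of $W_k$. Its local component is $\As\Sigma_w$ at a nonsplit place, as one sees by taking $z$ in the local Weil group, and $\Sigma_w\otimes\Sigma_{w'}$ at a split place. It satisfies a functional equation of the same shape \cite{Ta}, with the same partial L-functions.

Divide one equation by the other. The gamma factors at infinite places cancel by \cite{Sh2}. At a split finite place the analytic factor is $\gamma(s,\Pi_w\times\Pi_{w'},\Psi_v)$, which cancels with $\gamma(s,\Sigma_w\otimes\Sigma_{w'},\Psi_v)$.
\end{proof}

\begin{lemma}\label{hecke}
Given characters of the maximal compact subgroups of $K_w^\ast$ at finitely many places $w$ of a number field $K$, there is a unitary Hecke character extending all of them.
\end{lemma}

\begin{proof}
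The product of these groups embeds as a compact subgroup of $\mathbb A_K^\ast/K^\ast$, so its characters extend.
\end{proof}

\subsection{The stable equality}

\begin{proposition}[Analytic stability]\label{stability}
Let $\pi_1,\pi_2$ be irreducible generic representations of $\GL_n(E)$ with equal central characters. If $\eta$ is a character of $E^\ast$ and the conductor of $\eta|_{F^\ast}$ is large enough, then
\[ \gamma(s,\pi_1\eta,\mathscr R,\psi)=\gamma(s,\pi_2\eta,\mathscr R,\psi). \]
\end{proposition}

The proof, given in Section 3, is local and independent of the present section.

\begin{proposition}[Stable equality]\label{stable}
Let $\tau$ be a semisimple representation of $W_E$. Then $\Delta(\tau\eta)=1$ whenever the conductor of $\eta|_{F^\ast}$ is large enough.
\end{proposition}

\begin{proof}
Let $\tau_0=\det\tau\oplus1\oplus\dots\oplus1$ have the same dimension as $\tau$. Proposition \ref{stability} applies to $\pi(\tau)$ and $\pi(\tau_0)$. By Deligne \cite[Lemma 4.16]{De}, two representations of $W_F$ with equal dimensions and determinants have equal gamma factors after any sufficiently ramified twist. This applies to $\As\tau$ and $\As\tau_0$. Using \eqref{twist}, we get $\Delta(\tau\eta)=\Delta(\tau_0\eta)$, which is $1$ by Lemma \ref{additive}.
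\end{proof}

\subsection{Equality for monomial representations}

We recall Harris's theorem on non-Galois automorphic induction \cite{Ha}, in the general form of \cite[Section VII.2]{HaTa}; see also \cite[Theorem 13.6]{Sc}. Complex conjugation is denoted by $c$.

\begin{quoted}\label{harris}
Let $K\subset\mathbb L\subset\mathbb M$ be the composites of an imaginary quadratic field with a tower of totally real fields of even degree, with $\mathbb M/K$ Galois and solvable. Let $\mathscr X$ be a Hecke character of $\mathbb L$ such that:
\begin{enumerate}
\item[(i)] $\mathscr X^c=\mathscr X^{-1}$.
\item[(ii)] At the infinite places $u$, $\mathscr X_u(x)=(x/\bar x)^{p_u}$, for distinct positive integers $p_u$.
\item[(iii)] Some finite place $w_1\neq w_1^c$ of $K$ has a single place of $\mathbb M$ above it, and the component of $\mathscr X\circ N_{\mathbb M/\mathbb L}$ at that place has stabilizer $\Gal(\mathbb M/\mathbb L)$ in $\Gal(\mathbb M/K)$.
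\end{enumerate}
Then $\Sigma=\Ind_{\mathbb L/K}\mathscr X$ is automorphic.
\end{quoted}

The theorem is usually stated with $\Pi$ matching $\Sigma$ at almost all places. We recall why they then match everywhere. The representation $\Pi$ is supercuspidal at $w_1$, and up to a twist it is conjugate self-dual and regular algebraic. So \cite[Theorem VII.1.9]{HaTa} gives an $\ell$-adic representation compatible with $\Pi$, up to semisimplification, at every finite place prime to $\ell$. By Chebotarev's theorem it is the one attached to $\Sigma$. At the infinite places, which are complex, one checks the match after base change to $\mathbb M$ \cite{ArCl}, where $\Pi$ becomes an isobaric sum of conjugates of $\mathscr X\circ N_{\mathbb M/\mathbb L}$.

\begin{proposition}[Equality for monomial representations]\label{monomial}
If $L/E$ is a finite extension and $\xi$ is a character of $L^\ast$, then $\Delta(\Ind_{L/E}\xi)=1$.
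\end{proposition}

\begin{proof}
\emph{The fields.} Choose $M\supset L$ finite and Galois over $\mathbb Q_p$. By weak approximation and Krasner's lemma, $M$ is the splitting field over $\mathbb Q_p$ of a rational polynomial whose complex roots are all real. Its roots in $M$ generate a totally real number field $\mathbb M_0$, dense in $M$ and stable under $\Gal(M/\mathbb Q_p)$. Intersect $\mathbb M_0$ with $F\subset E\subset L\subset M$. Compose the resulting fields with an imaginary biquadratic field which is linearly disjoint from $\mathbb M_0$ and in which $p$ splits completely. We obtain a tower
\[ k\subset K\subset\mathbb L\subset\mathbb M \]
and four distinct places $v_0,v_0^c,v_1,v_1^c$ of $k$. Each has a single place of $\mathbb M$ above it, and at each the tower completes to $F\subset E\subset L\subset M$. The group $\Gal(\mathbb M/K)=\Gal(M/E)$ is solvable. Let $w_i$ and $u_i$ be the places of $K$ and $\mathbb L$ above $v_i$.

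\emph{The character.} Write $L=E(a)$, and put $\xi_1(x)=\psi_L(a\log x)$ for $x\in\mathcal O_L^\ast$. The conjugate of $\xi_1\circ N_{M/L}$ by $g\in\Gal(M/E)$ is $y\mapsto\psi_M(g(a)\log y)$. The group $\log\mathcal O_M^\ast$ is open in $M$. So after dividing $a$ by a large power of $p$, the stabilizer of $\xi_1\circ N_{M/L}$ is exactly $\Gal(M/L)$.

By Lemma \ref{hecke}, choose a Hecke character $\theta$ of $\mathbb L$ which agrees with $\xi,1,\xi_1,1$ on the units at $u_0,u_0^c,u_1,u_1^c$ respectively, and with $x\mapsto x^{p_u}$ on the unit circle at each infinite place $u$, for distinct positive integers $p_u$. Then $\mathscr X=\theta/\theta^c$ satisfies (i)--(iii), so $\Sigma=\Ind_{\mathbb L/K}\mathscr X$ is automorphic. Since $\mathscr X_{u_0}$ and $\xi$ agree on units, $\Ind_{L/E}\xi=\Sigma_{w_0}|\cdot|_E^t$ for some $t\in\mathbb C$.

\emph{The twist.} Fix $\Psi$. Let $T$ be the finite set of nonsplit finite places $v\neq v_0$ of $k$ at which $\Sigma_w$ is ramified. By Lemma \ref{hecke}, choose a Hecke character $\mu$ of $K$, unramified at $w_0$, such that for $v\in T$ the conductor of $\mu_w|_{k_v^\ast}$ is large enough for Proposition \ref{stable} to apply to $\Sigma_w$. Multiplying $\mu$ by a power of the norm, we may assume $\mu_{w_0}=|\cdot|_E^t$.

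Apply Lemma \ref{product} to $\Sigma\mu$. The terms with $v\in T$ are $1$ by the choice of $\mu$. The other terms with $v\neq v_0$ are $1$ because $\Sigma_w\mu_w$ is a sum of characters there. Hence $\Delta(\Ind_{L/E}\xi,\Psi_{v_0})=1$.

This holds for every $\Psi$. Since $k^\ast$ is dense in $F^\ast$, property (C) extends it to every $\psi$, as in \cite{HeLo}.
\end{proof}

\subsection{Equality for all representations}

\begin{proof}[Proof of Theorem \ref{gamma}]
An irreducible representation of $W_E$ is an unramified twist of one with finite image \cite{Ta}. By Brauer's theorem, the representations $\Ind_{L/E}\xi$ therefore generate the Grothendieck group of $W_E$. By Lemma \ref{additive}, $\Delta$ is a homomorphism on this group, and by Proposition \ref{monomial} it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We follow the definition of the analytic factors \cite[Section 7]{Sh3}, as in \cite{He2}. Suppose first that $\pi$ is tempered, hence generic. Then $L(s,\pi,\mathscr R)^{-1}$ is the polynomial in $q_F^{-s}$ with constant term $1$ having the same zeros, with multiplicity, as $\gamma(s,\pi,\mathscr R,\psi)$. The parameter $\As\rho$ is tempered. So the poles of $L(s,\As\rho)$ lie in $\operatorname{Re}s\le0$, and those of $L(1-s,\As\rho^\vee)$ lie in $\operatorname{Re}s\geq1$. They cannot cancel, so the same rule recovers $L(s,\As\rho)$ from $\gamma(s,\As\rho,\psi)$. Theorem \ref{gamma} now gives the equality of L-factors for $\pi$ and $\pi^\vee$, and hence that of $\epsilon$-factors.

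In general, $\pi$ is the Langlands quotient attached to representations $\pi_i|\det|_E^{t_i}$ of $\GL_{n_i}(E)$, with $\pi_i$ tempered, and $\rho=\bigoplus\rho_i|\cdot|_E^{t_i}$. By definition,
\[ L(s,\pi,\mathscr R)=\prod_iL(s+2t_i,\pi_i,\mathscr R)\prod_{i<j}L(s+t_i+t_j,\pi_i\times\pi_j^\sigma). \]
The $\epsilon$-factor is the analogous product, with the constants $\lambda(E/F,\psi)^{n_in_j}$ as in (B). By \eqref{sum} and \eqref{twist} the Artin factors decompose in the same way, and the products agree term by term.
\end{proof}

\section{Analytic stability}

It remains to prove Proposition \ref{stability}. Let $G=\GL_n(E)$, let $B$ be its upper triangular subgroup, and let $U$ be the unipotent radical of $B$. Whittaker models are taken with respect to $\chi(u)=\psi_E(\sum_i u_{i,i+1})$.

Call a function $V$ on $G$ \emph{smooth} if it is right invariant under some open subgroup. Let $S(V)$ be the image of $\{g:V(g)\neq0\}$ in the flag variety $B\backslash G$. An open subgroup has finitely many orbits on the compact space $B\backslash G$, all open and closed. Hence \emph{$S(V)$ is compact and open whenever $V$ is smooth}.

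\subsection{The local coefficient as an integral over Hermitian matrices}

Write $g^\ast$ for the conjugate transpose of $g$. Let $\mathcal H$ be the space of $n$ by $n$ Hermitian matrices, and let $\mathcal H_j=\mathcal H\cap\varpi_F^{-j}\operatorname{Mat}_n(\mathcal O_E)$ for $j\in\mathbb Z$. Let $J$ be an antidiagonal matrix whose antidiagonal entries are alternately $1$ and $-1$, so that $J^2=\pm I$. The unitary group $U(n,n)$ of the form $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ contains
\[ \mathbf m(g)=\begin{pmatrix}g&0\\0&(g^\ast)^{-1}\end{pmatrix},\quad
\mathbf n(X)=\begin{pmatrix}I&X\\0&I\end{pmatrix},\quad
\dot w=\begin{pmatrix}0&J\\-J&0\end{pmatrix} \]
for $g\in G$ and $X\in\mathcal H$. Its Siegel parabolic subgroup is $P=\mathbf m(G)\mathbf n(\mathcal H)$.

Let $\pi$ be an irreducible generic representation of $G$, with Whittaker functional $\Lambda$. Let $I(s,\pi)$ be the space of smooth $\pi$-valued functions on $U(n,n)$ with
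\[ f(\mathbf n(X)\mathbf m(g)y)=|\det g|_E^{(s+n)/2}\pi(g)f(y). \]
The intertwining operator and the Jacquet integral are
\[ \mathcal Af(y)=\int_{\mathcal H}f(\dot w\,\mathbf n(X)y)\,dX,\qquad
\mathcal J(f)=\int_{\mathcal H_j}\Lambda\big(f(\dot w\,\mathbf n(Y))\big)\psi(-Y_{nn})\,dY. \]
For $\operatorname{Re}s$ large, the first integral converges against every smooth linear form on $\pi$. It defines an element of $I(-s,\pi')$, where $\pi'(g)=\pi(J(g^\ast)^{-1}J^{-1})$ again has Whittaker functional $\Lambda$. The second integral is independent of $j$ once $j$ is large in terms of $f$ \cite{CaSh}, and $\mathcal J(f)$ denotes this value. The local coefficient is defined by
\[ \mathcal J(f)=C(s,\pi)\,\mathcal J(\mathcal Af). \]

The adjoint representation attached to $P$ is $\mathscr R$ \cite{Go}, which is irreducible. So by the definition of the gamma factor \cite[Theorem 3.5]{Sh3}, $C(s,\pi)$ equals $\gamma(s,\pi,\mathscr R,\psi)$ up to a nonzero normalizing factor which depends on $\pi$ at most through its central character. It is thus enough to prove Proposition \ref{stability} for $C(s,\pi)$. (Some conventions put $\pi^\vee$ in the gamma factor. This is immaterial, as the proposition is invariant under duality.)

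\begin{proposition}\label{formula}
Let $W$ be in the Whittaker model of $\pi$, and let $\operatorname{Re}s$ be large. For all large $j$,
\[ W(1)=C(s,\pi)\int_{\mathcal H_j}W(ZJ)\,|\det Z|_F^{s-n}\,\psi(Z_{nn})\,dZ, \]
and the integral converges absolutely.
\end{proposition}

Here and below we discard the null set of singular matrices.

\begin{proof}
The gauge estimate \cite[Section 2.3]{JaPiSh} bounds $|W(g)|$ by a constant times a power of $\max(\|g\|,\|g^{-1}\|)$. So $W(ZJ)=O(|\det Z|_F^{-N})$ on $\mathcal H_j$, with $N$ independent of $j$. This gives the convergence.

Write $W(g)=\Lambda(\pi(g)v)$. Choose $j_0$ with $\psi(Y_{nn})=1$ on $\mathcal H_{j_0}$. Let $f\in I(s,\pi)$ be supported on $P\dot w\,\mathbf n(\mathcal H_{j_0})$, with $f(\dot w\,\mathbf n(Y))=v$ for $Y\in\mathcal H_{j_0}$. Then $\mathcal J(f)=\vol(\mathcal H_{j_0})W(1)$.

In the integral defining $\mathcal Af$, substitute $X=-JZ^{-1}J^{-1}$. Then $dX=|\det Z|_F^{-2n}dZ$, and matrix multiplication gives
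\[ \dot w\,\mathbf n(X)\,\dot w=\mathbf n(Z)\,\mathbf m(ZJ)\,\dot w\,\mathbf n(Z). \]
Consequently
\[ \mathcal Af(\dot w\,\mathbf n(Y))=\int_{-Y+\mathcal H_{j_0}}|\det Z|_F^{s-n}\,\pi(ZJ)v\,dZ. \]

Although $\Lambda$ is not smooth, we may apply it under the integral sign. Indeed, take a compact open subgroup $\Gamma\subset G$ so small that, for $h\in\Gamma$, $\pi(h)$ fixes the left side, $\pi(h^\ast)$ fixes $\pi(J)v$, and $Z\mapsto hZh^\ast$ preserves the domain. Apply the average of $\Lambda$ over $\Gamma$, which is smooth. On the left this is the same as applying $\Lambda$. On the right we have $W(hZJ)=W(hZh^\ast J)$, and a change of variables removes $h$. Thus
\[ \Lambda\big(\mathcal Af(\dot w\,\mathbf n(Y))\big)=\int_{-Y+\mathcal H_{j_0}}|\det Z|_F^{s-n}\,W(ZJ)\,dZ. \]
On this domain $\psi(-Y_{nn})=\psi(Z_{nn})$. Integrating over $Y\in\mathcal H_j$ shows that $\mathcal J(\mathcal Af)$ is $\vol(\mathcal H_{j_0})$ times the integral in the statement.
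\end{proof}

\subsection{Averaging Whittaker functions}

Let $\mathcal Y$ be the set of $g\in G$ whose lower left minors of sizes $1,\dots,n-1$ all vanish. It is a closed union of Bruhat cells.

Let $W$ be a smooth function on $G$ with $W(ug)=\chi(u)W(g)$ for $u\in U$. The group $U$ is an increasing union of compact open subgroups. For such a subgroup $U_0$, put
\[ W_{U_0}(g)=\vol(U_0)^{-1}\int_{U_0}W(gu)\chi(u)^{-1}\,du. \]
This is a finite linear combination of right translates of $W$, and it transforms by $\chi$ under right translation by $U_0$. It has the same value at $1$ as $W$, and it vanishes on every Bruhat cell on which $W$ does. If $U_0\subset U_1$, then $(W_{U_0})_{U_1}=W_{U_1}$.

\begin{lemma}\label{average}
If $W$ vanishes on the center of $G$, then $W_{U_0}$ vanishes on $\mathcal Y$ for all large $U_0$.
\end{lemma}

\begin{proof}
By the remarks above, we may treat the cells of $\mathcal Y$ one at a time, in order of increasing dimension, replacing $W$ by an average after each step.

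The first cell is $B$. For diagonal $t$, the value $W_{U_0}(t)$ is $W(t)$ if $\chi(tut^{-1})=\chi(u)$ on $U_0$, and is zero otherwise. When $U_0$ is large, this condition forces every $t_i/t_{i+1}$ to be close to $1$. Then $t$ is a scalar times an element of the right stabilizer of $W$, so $W(t)=0$. Hence $W_{U_0}$ vanishes on $B$.

Now let $BwB\subset\mathcal Y$, where $w\neq1$ is the permutation matrix $e_a\mapsto e_{w(a)}$. We claim that $w(a+1)\geq w(a)+2$ for some $a$. If not, put $i=w^{-1}(n)$. Descending from $w(i)=n$, we find $w(i-1)=n-1,\ \dots,\ w(1)=n-i+1$. The lower left $i$ by $i$ block of $w$ is then the identity. As $w\in\mathcal Y$, this forces $i=n$ and $w=1$, a contradiction.

For such an $a$, choose $u$ in the $(a,a+1)$ root subgroup with $\chi(u)\neq1$. For every diagonal $t$, the element $(tw)u(tw)^{-1}$ lies in a positive nonsimple root subgroup, on which $\chi$ is trivial. So if $u\in U_0$, then
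\[ \chi(u)W_{U_0}(tw)=W_{U_0}(twu)=W_{U_0}(tw). \]
Thus $W_{U_0}(tw)=0$ for all $t$, and $W_{U_0}$ vanishes on $BwU_0$.

By induction, $W$ vanishes on the other cells in the closure of $BwB$. Hence $S(W)$ meets $B\backslash BwB$ in a compact set, which lies in $B\backslash BwU_0$ when $U_0$ is large. So $W$ vanishes on $BwB-BwU_0$. This set is right $U_0$-stable, so $W_{U_0}$ vanishes on it too.
\end{proof}

\subsection{Rescaling the Schur complement}

\begin{lemma}\label{vanish}
Let $V$ be a smooth function on $G$ which vanishes wherever the lower right minors of sizes $1,\dots,n-1$ all vanish. There is an $m$, depending only on $V$, with the following property. For every character $\nu$ of $F^\ast$ of conductor greater than $m$, and for every $j$,
\[ \int_{\mathcal H_j}V(Z)\,\nu(\det Z)\,\psi(Z_{nn})\,dZ=0, \]
provided that the integral converges absolutely.
\end{lemma}

\begin{proof}
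For $1\le i\le n-1$, write the last $i$ rows of $g$ as $(D'\ D)$, with $D$ square. The condition $\det D\neq0$ defines an open subset $\Omega_i$ of $B\backslash G$, on which $x=D^{-1}D'$ is a continuous function. The $\Omega_i$ cover $S(V)$, so $S(V)$ is a disjoint union of compact open sets $S_i\subset\Omega_i$. Multiplying $V$ by the characteristic function of $S_i$ preserves smoothness and absolute convergence. We may therefore assume $S(V)\subset\Omega_i$ for one $i$. Then $x$ is bounded on $S(V)$.

A Hermitian matrix $Z$ with $\det D\neq0$ can be written uniquely as on the left below, with $A$ Hermitian of size $n-i$. For $t\in\mathcal O_F^\ast$, define $Z_t$ as on the right:
\[ Z=\begin{pmatrix}A+x^\ast Dx&x^\ast D\\ Dx&D\end{pmatrix},\qquad
Z_t=\begin{pmatrix}tA+x^\ast Dx&x^\ast D\\ Dx&D\end{pmatrix}. \]
This is an action of $\mathcal O_F^\ast$. It fixes the last $i$ rows, and in particular $Z_{nn}$. It moves the upper left block by an affine map with linear part $t$, so it preserves $dZ$. Moreover,
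\[ Z_t=Z\,h_t(x),\qquad h_t(x)=\begin{pmatrix}tI_{n-i}&0\\(1-t)x&I_i\end{pmatrix}. \]

Let $\Gamma\subset\GL_n(\mathcal O_E)$ be an open subgroup fixing $V$. Since $x$ is bounded on $S(V)$, there is an open subgroup $H\subset\mathcal O_F^\ast$, depending only on $V$, such that $h_t(x)\in\Gamma$ whenever $t\in H$ and $V(Z)\neq0$. For every $j$, then, $H$ preserves the set $\{Z\in\mathcal H_j:V(Z)\neq0\}$ and the function $V$ on it.

As $\det Z_t=t^{n-i}\det Z$, the substitution $Z\mapsto Z_t$ shows that the integral equals $\nu(t^{n-i})$ times itself, for all $t\in H$. The elements $t^{n-i}$ form an open subgroup of $F^\ast$. If the conductor of $\nu$ is large, then $\nu$ is nontrivial on this subgroup, and the integral is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
Choose $W_1,W_2$ in the Whittaker models of $\pi_1,\pi_2$ with $W_1(1)=W_2(1)=1$. The central characters agree, so $W_1-W_2$ vanishes on the center. Replace both functions by their averages over a large $U_0$. They remain in their Whittaker models, still take the value $1$ at the identity, and now agree on $\mathcal Y$ by Lemma \ref{average}. Right multiplication by $J$ reverses the order of the columns, up to signs. Hence $V(g)=W_1(gJ)-W_2(gJ)$ satisfies the hypothesis of Lemma \ref{vanish}. Let $m$ be the resulting bound.

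Suppose that the conductor of $\eta|_{F^\ast}$ exceeds $m$. Apply Proposition \ref{formula} to the Whittaker functions $W_i\cdot(\eta\circ\det)$ of $\pi_i\eta$. For $\operatorname{Re}s$ and $j$ large,
\[ C(s,\pi_1\eta)^{-1}-C(s,\pi_2\eta)^{-1}
=\eta(\det J)\int_{\mathcal H_j}V(Z)\,\nu(\det Z)\,\psi(Z_{nn})\,dZ, \]
where $\nu(a)=\eta(a)|a|_F^{s-n}$. The choice of $j$ depends on $\eta$, but Lemma \ref{vanish} holds for every $j$, so the right side is zero. The two local coefficients agree on a half-plane, and hence as meromorphic functions. This proves Proposition \ref{stability}, and with it Theorems \ref{main} and \ref{gamma}.
\end{proof}

\end{document}
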